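\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper]{geometry}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\og}{\overline{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weights of simple modules in positive characteristic]{The weights of simple highest weight modules for Kac--Moody algebras in positive characteristic}
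\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive formula for the weights of every simple highest weight module over the hyperalgebra of a symmetrizable Kac--Moody algebra in characteristic $p$. In particular, a simple module with restricted highest weight has all the weights of its complex counterpart. This carries a theorem of Suprunenko and Premet beyond finite type.

In affine type and in rank two we need only that $p$ exceed the absolute values of the off-diagonal Cartan entries. In general we need $p$ to exceed an explicit constant, which depends on the Cartan matrix alone. Letting $p$ grow recovers, for symmetrizable algebras, the nonvanishing of weight spaces proved over $\C$ by Dhillon and Khare. We also deduce a statement for quantum groups at roots of unity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

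The characters of simple highest weight modules over a Kac--Moody algebra are hard to compute, and they become harder in positive characteristic. Over $\C$, the integrable modules at least are covered by the Weyl--Kac formula. In characteristic $p$ even these are poorly understood. For affine algebras, level one has been treated using vertex operators \cite{DKK, BK}, while many Weyl modules of higher level are known to be reducible \cite{Lai}.

One may ask instead only which weight spaces are nonzero. Over $\C$ this question is settled. Dhillon and Khare \cite{DK} answered it for all simple highest weight modules, following Khare \cite{Kh} in finite type. Khare and Teja \cite{KT} then treated all highest weight modules, and Pal and Teja \cite{PT} the simple modules over Borcherds algebras.

In characteristic $p$, the answer has been available in finite type. There, by work of Suprunenko \cite{Su} in type $A$ and Premet \cite{Pr} in general, a simple module with restricted highest weight has the same weights as in characteristic zero, provided $p$ exceeds the squared ratios of root lengths. Multiplicities may drop, but never to zero. We know of no analogous theorem in infinite type, apart from the cases in which the Weyl module is known to be simple.

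In this paper we prove such a theorem, and deduce a positive formula for an arbitrary highest weight. The point is uniformity. A fixed weight space of a fixed complex module obviously survives modulo all large primes. Here a single prime must serve for infinitely many weight spaces, and for all highest weights at once.

\section{Statements of results}

Let $\g$ be the complex Kac--Moody algebra of a symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$. We denote its simple roots by $\alpha_i$, its simple coroots by $h_i$, and its Weyl group by $W$, with $a_{ij}=\alpha_j(h_i)$. Put $Q^+=\sum_i\Z^{\geqslant0}\alpha_i$, and write $\beta_i$ for the coefficient of $\alpha_i$ in $\beta$.

Fix a prime $p$. The highest weights for the hyperalgebra of $\g$ over $\F_p$ are the $p$-adic weights, which include all integral weights; see Section \ref{Shyper}. We write $L_p(\lambda)$ for the simple module of highest weight $\lambda$ in characteristic $p$, and $L_\C(\lambda)$ for the complex one. An integral weight is \emph{restricted} if $0\leqslant\lambda(h_i)<p$ for all $i$.

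Our condition on $p$ involves three constants. The first two are
\[
M:=\max_{i\neq j}|a_{ij}|,\qquad D:=\max_i\sum_{j\neq i}|a_{ij}|.
\]
For the third, note that the monoid $K_0:=\{\beta\in Q^+:\beta(h_i)\leqslant0\text{ for all }i\}$ has finitely many indecomposable elements, by Gordan's lemma. Let $H$ be the largest coefficient of their sum. Consider the following hypothesis.

\begin{quote}
$(*)$\quad One has $p>M$. In addition, either (i) every component of the Dynkin diagram is of finite type, is of affine type, or has two nodes; or (ii) $p>(10DH)^2$.
\end{quote}

\subsection{Positive formulas for the weights of simple modules}

Our main result concerns restricted highest weights.

\begin{theo}\label{Trestricted}
Assume $(*)$. For every restricted $\lambda$, we have
\[
\wt L_p(\lambda)=\wt L_\C(\lambda)=(\lambda-Q^+)\cap\conv(W\lambda).
\]
\end{theo}

\noindent The second equality is classical \cite[Proposition 11.3]{Kac}. The first says that the contravariant form on the Kostant lattice of $L_\C(\lambda)$ is not divisible by $p$ on any nonzero weight space. In finite type this is Premet's theorem, which we use and do not reprove.

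The inequality $p>M$ cannot be weakened to $p\geqslant M$. Suppose $a_{12}=-p$, $\lambda(h_1)=0$ and $\lambda(h_2)=1$. The weight space of $\lambda-\alpha_1-\alpha_2$ is spanned by $f_1f_2v_\lambda$, which has norm $p$. So this weight is lost modulo $p$. For $p=2$, this happens in the basic representation of $\widehat{\mathfrak{sl}}_2$.

A general highest weight has a $p$-adic expansion $\lambda=\sum_{r\geqslant0}p^r\lambda^{(r)}$ with restricted digits $\lambda^{(r)}$. For restricted $\kappa$, put $\Pi(\kappa):=Q^+\cap(\kappa-\conv(W\kappa))$.

\begin{theo}\label{Tall}
Assume $(*)$. For every highest weight $\lambda$, we have
\[
\wt L_p(\lambda)=\Big\{\lambda-\sum_{r\geqslant0}p^r\beta^{(r)}\ :\ \beta^{(r)}\in\Pi(\lambda^{(r)}),\ \ \beta^{(r)}=0\text{ for }r\gg0\Big\}.
\]
\end{theo}

\noindent Like the formulas of \cite{DK}, this one involves no cancellation and makes no exception of the critical level. Unlike them, it allows holes in the convex hull. For instance, take $\g=\mathfrak{sl}_3$, $\lambda(h_1)=-1$ and $\lambda(h_2)=0$. Then $\lambda-m\alpha_1-n\alpha_2$ is a weight over $\C$ when $0\leqslant n\leqslant m$, but it is a weight modulo $p$ only when $p\nmid\binom mn$.

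\subsection{The survival of roots}

The proofs pass through a question about $\g$ itself. For $p>M$, consider the Lie ring generated by the Chevalley generators. We say a root $\gamma$ \emph{survives} if the invariant form pairs the root spaces of $\pm\gamma$ in this ring nontrivially modulo $p$; see Section \ref{SLie}. Theorems \ref{Trestricted} and \ref{Tall} are the combination of the next two statements.

\begin{theo}\label{Treduce}
If $p>M$ and every root survives, then the conclusions of Theorems \ref{Trestricted} and \ref{Tall} hold.
\end{theo}

\begin{theo}\label{Troots}
Let $p>M$. Suppose some root does not survive, and let $\beta$ be a positive such root of least height.
\begin{enumerate}
\item The support of $\beta$ is of indefinite type and has at least three nodes.
\item If $p$ is odd, all coefficients of $\beta$ are at most $100DH^2$.
\item One has $p\leqslant(10DH)^2$.
\end{enumerate}
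In particular, every root survives under $(*)$.
\end{theo}

\noindent Thus for an odd prime $p>M$ not covered by $(*)$, the weight formulas still hold once finitely many explicit roots have been checked.

\subsection{Comparison with characteristic zero}

Let $\lambda$ be a complex weight, and put $J:=\{j:\lambda(h_j)\in\Z^{\geqslant0}\}$. Write $L_J(\nu)$ for the complex simple module of highest weight $\nu$ over the Levi subalgebra $\fl_J$. The first formula of \cite{DK} reads
\begin{equation}\label{EDK}
\wt L_\C(\lambda)=\bigsqcup_{\xi\in Q^+,\ \supp\xi\subset I\setminus J}\wt L_J(\lambda-\xi).
\end{equation}
The inclusion $\supset$ asserts that certain weight spaces are nonzero. We show that they remain nonzero modulo $p$ in an explicit range.

\begin{cor}\label{Czero}
Assume $(*)$. Let $\lambda$ be integral, and let $\lambda-\beta$ belong to the right-hand side of \eqref{EDK}. If $p>\lambda(h_j)$ for $j\in J$, and $p\geqslant\beta_i-\lambda(h_i)$ for $i\notin J$, then $\lambda-\beta\in\wt L_p(\lambda)$.
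\end{cor}

\noindent The proof does not assume \eqref{EDK}. It also recovers the inclusion $\supset$ for every complex $\lambda$; see Remark \ref{Rcomplex}.

\subsection{Quantum groups at roots of unity}

The quantum results of \cite{DK} concern a generic parameter. In Section \ref{Squantum} we deduce the analogue of Theorem \ref{Trestricted} when the parameter is a root of unity of $p$-power order.

\subsection{A further problem -- the remaining primes}

We expect that every root survives whenever $p>M$. We have not proved this for indefinite diagrams with three or more nodes, and this is the only reason for the large constant in $(*)$. The same threshold $p>M$ appears in the study of Gabber--Kac simplicity for Kac--Moody groups \cite{Ma1}. Our arguments also rely on the invariant form, so unlike \cite{DK} they say nothing about non-symmetrizable algebras.

\subsection*{Organization of the paper}

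Section \ref{Sprelim} collects background. We treat restricted highest weights in Section \ref{Srestricted}, and the survival of roots in Section \ref{Sroots}; these two sections are independent of each other. Arbitrary highest weights are handled in Section \ref{Sall}, and quantum groups in Section \ref{Squantum}.

\section{Preliminaries and notations}\label{Sprelim}

From now on, $p>M$.

\subsection{Roots}

We identify subsets of $I$ with subdiagrams, and say that one is of finite type if all its components are. We write $\Delta\supset\Delta^+$ for the roots and the positive roots, and $K$ for the set of nonzero elements of $K_0$ with connected support.

Choose positive integers $d_i$, coprime on each component of $I$, such that $(\alpha_i,\alpha_j):=d_ia_{ij}$ is symmetric. No $d_i$ is divisible by $p$. Indeed, since $d_ia_{ij}=d_ja_{ji}$ and $p>M$, divisibility by $p$ would spread to a whole component.

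\begin{pro}\label{Pkac}\hfill
\begin{enumerate}
\item The set of positive imaginary roots is $WK$. Such a root lies in $K$ if it has least height in its orbit.
\item Root strings in real directions are unbroken, and no root is longer than the longest simple root.
\item If $I$ is connected and not of finite type, then for each $\gamma\in\Delta^+$ some $\gamma+\alpha_i$ is a root.
\item The support of $\eta\in K$ is not of finite type. It is affine if and only if $(\eta,\eta)=0$. In that case $\eta$ is a multiple of the minimal positive imaginary root $\delta$ of the support.
\item In affine type, $n\delta\pm\alpha$ is a root for all $n\in\Z$ if $\alpha$ is a shortest simple root. The same holds if $\alpha$ is a simple root of intermediate length in type $A_{2l}^{(2)}$.
\item Let $\gamma\in Q^+$ have connected support, and let $S\subsetneq\supp\gamma$. If $\gamma(h_j)\geqslant0$ for all $j\in S$, then $S$ is of finite type.
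\item If $\gamma,\gamma'\in\Delta^+$ and $(\gamma,\gamma')<0$, then $\gamma+\gamma'\in\Delta^+$.
\end{enumerate}
\end{pro}

\begin{proof}
For (1)--(5), see \cite[Theorems 4.3 and 5.4; Propositions 4.9, 5.1, 5.2, 5.7 and 6.3]{Kac}.

For (6), let $C$ be a component of $S$. Some node of $C$ is adjacent to a node of $\supp\gamma\setminus C$. So the principal submatrix $A_C$ sends the positive vector $(\gamma_j)_{j\in C}$ to a nonzero nonnegative vector. By \cite[Theorem 4.3]{Kac}, $C$ is of finite type.

If one of the roots in (7) is real, use its root string. Otherwise $W(\gamma+\gamma')\subset Q^+$, and an element $w\gamma+w\gamma'$ of least height in this orbit lies in $K_0$. Its support is connected, because $w\gamma$ and $w\gamma'$ have connected supports and are not orthogonal. Now apply (1).
\end{proof}

\subsection{The hyperalgebra and its simple modules}\label{Shyper}

Fix a basis of the Cartan subalgebra which contains the $h_i$ and on which the $\alpha_i$ take integer values. Let $\h_\Z$ be its $\Z$-span. The Kostant--Tits form $U_\Z\subset U(\g)$ is the subring generated by the divided powers $e_i^{(n)},f_i^{(n)}$ and the elements $\binom hn$, $h\in\h_\Z$. It is a cocommutative bialgebra with a triangular decomposition $U_\Z^-\otimes U_\Z^0\otimes U_\Z^+$; see \cite[Chapter 7]{Ma2}. The \emph{hyperalgebra} is $U_p:=U_\Z\otimes\F_p$.

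An \emph{integral weight} is an element of $\Hom(\h_\Z,\Z)$, and a \emph{$p$-adic weight} is an element of $\Hom(\h_\Z,\Z_p)$. A $p$-adic weight $\lambda$ defines the character $\binom hn\mapsto\binom{\lambda(h)}n\bmod p$, and distinct weights define distinct characters. The digits $\lambda^{(r)}$ are obtained by expanding the values of $\lambda$ on our basis in base $p$.

The module $L_p(\lambda)$ is the quotient of the Verma module of highest weight $\lambda$ by the radical of its contravariant form. We denote its highest weight vector by $v_\lambda$. Explicitly, let $\tau$ be the anti-involution which exchanges $e_i$ with $f_i$ and fixes $\h_\Z$. For $y,y'\in U_\Z^-$, let $B(y,y')$ be the component of $\tau(y)y'$ in $U_\Z^0$. Then
\begin{equation}\label{Eform}
\lambda-\beta\in\wt L_p(\lambda)\iff B(y,y')(\lambda)\not\equiv0 \bmod p\ \text{ for some }y,y'\text{ of weight }-\beta.
\end{equation}
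The same criterion, without reduction, describes $\wt L_\C(\lambda)$. It shows that the weights would be the same over any other field of characteristic $p$. We will use the following standard consequences.

\begin{itemize}
\item[(a)] For integral $\lambda$, one has $\wt L_p(\lambda)\subset\wt L_\C(\lambda)$.
\item[(b)] In either characteristic, whether $\lambda-\beta$ is a weight depends only on the Cartan matrix of $\supp\beta$ and the values $\lambda(h_i)$, $i\in\supp\beta$.
\item[(c)] Suppose $\beta=\beta'+\beta''$, where the supports of $\beta',\beta''$ are disjoint and not adjacent. Then $B$ factors, so $\lambda-\beta$ is a weight if and only if $\lambda-\beta'$ and $\lambda-\beta''$ are.
\item[(d)] For dominant integral $\lambda$, the set $\wt L_p(\lambda)$ is $W$-stable. Indeed, the operator $\exp(f_i)\exp(-e_i)\exp(f_i)$ is defined on $L_p(\lambda)$.
\end{itemize}

The next result is our only substantial input from modular representation theory.

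\begin{theo}[Premet \cite{Pr}]\label{Tpremet}
Let $A$ be indecomposable of finite type, and let $p>M$. If $\lambda$ is restricted, then every dominant weight in $\lambda-Q^+$ is a weight of $L_p(\lambda)$.
\end{theo}

\noindent Premet's hypothesis is that $p$ exceed the largest squared ratio of root lengths, which is the condition $p>M$. By (c), the theorem extends to decomposable $A$ of finite type.

\subsection{The Lie algebra modulo $p$}\label{SLie}

Let $R:=\Z_{(p)}$, and let $\g_R\subset\g$ be the Lie $R$-subalgebra generated by the $e_i$ and $f_i$. It is the direct sum of $\h_R:=\sum_iRh_i$ and the subalgebras generated by the $e_i$ and by the $f_i$ respectively. It lies in $U_\Z\otimes R$, and so acts on every $U_p$-module.

Normalize the invariant form on $\g$ by $(e_i,f_i)=1/d_i$. By invariance, it is $R$-valued on $\g_R$. For $x\in\g_\gamma$ and $y\in\g_{-\gamma}$ one has \cite[Theorem 2.2]{Kac}
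\begin{equation}\label{Ebracket}
[x,y]=(x,y)h_\gamma,\qquad\text{where }h_\gamma:=\sum_i\gamma_id_ih_i .
\end{equation}
Note that $\gamma'(h_\gamma)=(\gamma,\gamma')$.

For $\gamma\in\Delta$, put $\fr_\gamma:=\{x\in\g_{R,\gamma}:(x,\g_{R,-\gamma})\subset pR\}$. By invariance and \eqref{Ebracket}, the sum of $p\h_R$ and the $\fr_\gamma$ is an ideal of $\g_R$. Let $\og$ be the quotient, which is a version of the contragredient Lie algebra of $A$ over $\F_p$. The spaces $\og_\gamma$ and $\og_{-\gamma}$ are in perfect duality, and $\gamma$ \emph{survives} if they are nonzero.

\begin{lem}\label{Lbasic}\hfill
\begin{enumerate}
\item The set of surviving roots is $W$-stable, and contains the real roots.
\item Let $\gamma\in\Delta^+$ and $b\in\supp\gamma$. Then $\og_\gamma$ is spanned by elements $\ad e_{i_1}\cdots\ad e_{i_n}(e_b)$. Moreover, each nonzero $x\in\og_{-\gamma}$ is sent to a nonzero multiple of $f_b$ by some operator $\ad e_{i_n}\cdots\ad e_{i_1}$, with all indices in $\supp\gamma$. The same holds with the roles of $e$ and $f$ exchanged.
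\end{enumerate}
\end{lem}

\begin{proof}
By the Serre relations and $p>M$, the automorphisms $\exp(\pm\ad e_i)$ and $\exp(\pm\ad f_i)$ send the generators of $\g_R$ into $\g_R$. They also preserve the form. Since simple roots survive, this gives (1).

A Lie monomial in the $e_i$ which involves $e_b$ lies in the ideal generated by $e_b$. This gives the spanning statement in (2). Now choose a spanning element which pairs nontrivially with $x$, and use the invariance of the form.
\end{proof}

\section{The weights of restricted simple modules}\label{Srestricted}

In this section we prove the restricted case of Theorem \ref{Treduce}. The idea is to reach a given dominant weight in two steps. The first stays within a Levi subalgebra of finite type, and the second applies a single root vector, usually an imaginary one. Two lemmas are needed to control the second step.

\subsection{Two lemmas}

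The first is Curtis' theorem \cite{Cu} in the present setting, with the usual proof.

\begin{lem}\label{Lcurtis}
Let $\lambda$ be restricted. Then $L_p(\lambda)$ is spanned by the vectors $f_{j_m}\cdots f_{j_1}v_\lambda$. Moreover, every nonzero weight vector is sent to a nonzero multiple of $v_\lambda$ by some product $e_{j_1}\cdots e_{j_m}$.
\end{lem}

\begin{proof}
Let $N$ be the $R$-subalgebra of $U(\g)$ generated by the $f_j$. The operators $(\ad f_i)^{(m)}:=(\ad f_i)^m/m!$ send each $f_j$ into $N$, by the Serre relations and $p>M$. By the Leibniz rule, they preserve $N$. For $y\in N$ we have
\[
f_i^{(n)}yv_\lambda=\sum_{m=0}^n(\ad f_i)^{(n-m)}(y)\,f_i^{(m)}v_\lambda .
\]
Here $f_i^{(m)}\in N$ if $m<p$, and $f_i^{(m)}v_\lambda=0$ if $m\geqslant p$. So $Nv_\lambda$ is stable under $U_\Z^-$, which proves the first claim. The second follows because the contravariant form is nondegenerate.
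\end{proof}

\begin{lem}\label{Lnonzero}
Let $\gamma\in\Delta^+$, and let $x\in\g_{R,-\gamma}$ have nonzero image in $\og$. Let $u\neq0$ be a vector of weight $\nu$ in a $U_p$-module, with $e_iu=0$ for all $i\in\supp\gamma$. If $\nu(h_b)\not\equiv0\bmod p$ for some $b\in\supp\gamma$, then $xu\neq0$.
\end{lem}

\begin{proof}
By Lemma \ref{Lbasic}(2), we have $\ad e_{i_n}\cdots\ad e_{i_1}(x)=cf_b$ for some $c\in R^\times$ and some indices in $\supp\gamma$. As these $e_i$ kill $u$,
\[
e_b\,e_{i_n}\cdots e_{i_1}xu=c\,e_bf_bu=c\,\nu(h_b)u\neq0.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{theo}\label{Tmain}
Suppose every root survives. If $\lambda$ is restricted, then $\wt L_p(\lambda)=\wt L_\C(\lambda)$.
\end{theo}

The choice of a maximal root below a given vector, which begins the proof, is modeled on Kac's proof of \cite[Theorem 5.4]{Kac}.

\begin{proof}
Write $V:=L_p(\lambda)$. By (a) and (d) of Section \ref{Shyper}, it suffices to show that $V_\mu\neq0$ for each dominant weight $\mu=\lambda-\beta\neq\lambda$ of $L_\C(\lambda)$. By (b) and (c), we may assume that $\supp\beta$ is connected and equal to $I$. Since $\mu$ is a weight of $L_\C(\lambda)$, some $\lambda(h_i)$ is nonzero. By Theorem \ref{Tpremet}, we may also assume that $I$ is not of finite type. Suppose, for a contradiction, that $V_\mu=0$.\medskip

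\noindent\textit{Step 1: Splitting off a root.} Let $\gamma$ be maximal among the positive roots with $\beta-\gamma\in Q^+$, and put $S:=\supp(\beta-\gamma)$. By maximality,
\begin{equation}\label{Emax}
\gamma+\alpha_j\notin\Delta,\quad\text{and hence}\quad\gamma(h_j)\geqslant0,\qquad\text{for all }j\in S.
\end{equation}
A node $j\notin\supp\gamma$ adjacent to $\supp\gamma$ would lie in $S$ and satisfy $\gamma(h_j)<0$. So $\supp\gamma=I$. By Proposition \ref{Pkac}(3), $S\neq I$. By Proposition \ref{Pkac}(6), $S$ is of finite type; it may be empty.

The weight $\nu:=\mu+\gamma=\lambda-(\beta-\gamma)$ is dominant on $S$, by \eqref{Emax}. Theorem \ref{Tpremet}, applied to $S$, gives $V_\nu\neq0$.\medskip

\noindent\textit{Step 2: A chain of vectors killed by one root vector.} Let $w$ be the longest element of the Weyl group of $S$, and put $\gamma':=w\gamma$ and $\nu':=w\nu$. Then $V_{\nu'}\neq0$, while $V_{\nu'-\gamma'}=V_{w\mu}=0$. The support of $\lambda-\nu'=(\beta-\gamma)+(\nu-w\nu)$ is exactly $S$.

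The roots $\gamma'$ and $\gamma$ have the same coefficients outside $S$. So $\gamma'$ is positive, and $T:=\supp\gamma'$ contains $I\setminus S$. Since $\gamma'$ survives, there is an $x\in\g_{R,-\gamma'}$ with nonzero image in $\og$. It kills $V_{\nu'}$.

As $-w$ permutes the simple roots of $S$, it follows from \eqref{Emax} that $\gamma'-\alpha_j\notin\Delta\cup\{0\}$ for $j\in S$. Thus $x$ commutes with $e_j$ for all $j\in S$. By Lemma \ref{Lcurtis}, there are nonzero vectors
\[
u_m\in V_{\nu'},\qquad u_{t-1}=e_{j_t}u_t\quad(1\leqslant t\leqslant m),\qquad u_0\in\F_pv_\lambda,
\]
where necessarily $\{j_1,\ldots,j_m\}=S$. Consequently $xu_t=0$ for every $t$.\medskip

\noindent\textit{Step 3: The contradiction.} Apply Lemma \ref{Lnonzero} to $u_0$. As $\lambda$ is restricted, we obtain $\lambda(h_i)=0$ for all $i\in T$. Hence $T\neq I$, and some node outside $T$ is adjacent to $T$. This node lies in $S$, so it occurs among the $j_t$.

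Let $t$ be least such that $j_t$ lies in $T$ or is adjacent to $T$. The vector $u_t$ has weight $\lambda-\alpha_{j_1}-\cdots-\alpha_{j_t}$. If $j_t\in T$, then $f_{j_t}$ kills $v_\lambda$ and commutes with $f_{j_1},\ldots,f_{j_{t-1}}$. This forces $u_t=0$, which is false.

So none of $j_1,\ldots,j_t$ lies in $T$, and therefore $e_iu_t=0$ for all $i\in T$. Choose $b\in T$ adjacent to $j_t$. The weight of $u_t$ takes the value $-a_{bj_t}$ on $h_b$, and $0<-a_{bj_t}\leqslant M<p$. Lemma \ref{Lnonzero} now gives $xu_t\neq0$, contradicting Step 2.
\end{proof}

\section{The survival of roots}\label{Sroots}

We now prove Theorem \ref{Troots}. Throughout this section, $\beta$ is a positive root of least height which does not survive. By Lemma \ref{Lbasic}(1) and Proposition \ref{Pkac}(1), $\beta$ lies in $K$. In particular its support has at least two nodes and is not of finite type, so $D\geqslant2$ and $H\geqslant1$.

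\subsection{Two constraints}

\begin{lem}\label{Lstring}
There is an $i$ with $\beta-\alpha_i\in\Delta$. For any such $i$, the $\alpha_i$-string through $\beta$ has more than $p$ elements, and $p\leqslant D\max_j\beta_j$.
\end{lem}

\begin{proof}
The first claim holds because $\beta$ is not simple. Let $\beta-r\alpha_i$, with $r\geqslant1$, be the bottom of the string. It is a positive root of smaller height, so we may choose $0\neq x\in\og_{\beta-r\alpha_i}$. Put $m:=-(\beta-r\alpha_i)(h_i)$. The string has $m+1$ elements, and $r\leqslant m\leqslant D\max_j\beta_j$. Since $\og_\beta=0$,
\[
0=(\ad f_i)^r(\ad e_i)^rx=r!\,m(m-1)\cdots(m-r+1)\,x .
\]
Hence $m\geqslant p$.
\end{proof}

\begin{lem}\label{Lsplit}
Suppose $\beta=\gamma+\gamma'$, with $\gamma,\gamma'\in\Delta^+$ and $\gamma'-\gamma\notin\Delta\cup\{0\}$. Then $p$ divides $(\gamma,\gamma')$.
\end{lem}

\begin{proof}
Both $\gamma$ and $\gamma'$ survive. Choose $x\in\og_\gamma$ and $y\in\og_{-\gamma}$ with $(x,y)=1$, and $0\neq z\in\og_{\gamma'}$. Then $[x,z]=0$ and $[y,z]=0$. By \eqref{Ebracket}, $0=[[x,y],z]=(\gamma,\gamma')z$.
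\end{proof}

\subsection{Rank two and affine type}

The next two propositions prove Theorem \ref{Troots}(1).

\begin{pro}\label{Prank2}
The support of $\beta$ does not consist of two nodes.
\end{pro}

\begin{proof}
Otherwise we may assume that $I=\{1,2\}$ and that $\beta-\alpha_1$ is a root. This root survives, and so does $s_1(\beta-\alpha_1)=\beta+c\alpha_1$. Here $c\geqslant1$, because $\beta(h_1)\leqslant0$. Choose nonzero $x\in\og_{\beta-\alpha_1}$ and $x'\in\og_{\beta+c\alpha_1}$. By Lemma \ref{Lbasic}(2) with $b=2$, some $u\in U(\og)$ carries $x$ to $x'$ under the adjoint action.

Grade $\og$ and $U(\og)$ by the coefficient of $\alpha_2$, and let $\og^{-},\og^0,\og^{+}$ be the parts of $\og$ of degrees $-1,0,1$. We may take $u$ of degree zero. We claim that $u$ lies in the subalgebra $Z$ generated by $e_1,f_1,h_1,h_2$ and the single product $f_2e_2$.

First we show that $\og^-\og^+\subset Z$. The spaces $\og^+$ and $\og^-$ are spanned by the elements $(\ad e_1)^ne_2$ and $(\ad f_1)^nf_2$ respectively. Since $(\ad e_1)^n(f_2e_2)=f_2\,(\ad e_1)^ne_2$, we have $f_2\og^+\subset Z$. If $y\og^+\subset Z$, then also $[f_1,y]\og^+\subset Z$, because $[f_1,y]z=[f_1,yz]-y[f_1,z]$. So $\og^-\og^+\subset Z$ by induction.

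Next, consider a word of degree zero whose letters lie in $\og^-$, $\og^0$ or $\og^+$. Interchanging two adjacent letters of different degrees changes it by a shorter word of the same kind. By such interchanges it becomes a product of elements of $\og^0$ and of $\og^-\og^+$. The claim follows by induction on the length.

Each generator of $Z$ has weight $0$ or $\pm\alpha_1$. So a monomial in these generators which maps $\og_{\beta-\alpha_1}$ to $\og_{\beta+c\alpha_1}$ factors through $\og_\beta=0$. Hence $x'=0$, a contradiction.
\end{proof}

\begin{pro}\label{Paffine}
The support of $\beta$ is not of affine type.
\end{pro}

\begin{proof}
Otherwise we may assume that $I$ is affine with at least three nodes, and that $\beta=n\delta$. Let $\alpha_i$ be a simple root of intermediate length in type $A_{2l}^{(2)}$, and a shortest simple root in the other types. Then $n\delta\pm\alpha_i$ are roots, while $n\delta\pm2\alpha_i$ are too long to be roots. So the $\alpha_i$-string through $\beta$ has three elements, and $p=2$ by Lemma \ref{Lstring}.

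Thus $M=1$, and all $d_j$ equal $1$. The real root $\gamma:=n\delta+\alpha_i$ survives, and $\og_\gamma=\sum_j[e_j,\og_{\gamma-\alpha_j}]$. For $j\neq i$, the vector $\gamma-\alpha_j$ has norm $4-2a_{ij}>2$, so it is not a root. Therefore $\og_{n\delta}\neq0$, a contradiction.
\end{proof}

\subsection{Indefinite type}

It remains to bound $\beta$. The plan is to split a large $\beta$ nearly in half, in three adjacent ways, and to apply Lemma \ref{Lsplit} to each splitting.

Let $\eta^1,\ldots,\eta^N$ be the indecomposable elements of $K_0$. They generate $K_0$, and they lie in $K$. By Proposition \ref{Pkac}(4), the only one supported on a given affine subdiagram is its $\delta$. Put
\[
m_0:=6(H+3)(D+2).
\]

\begin{lem}\label{Lroom}
For each $\eta=\eta^s$ there are a node $b\in\supp\eta$ and a vector $\zeta\in Q^+$ with the following properties. Put $\zeta(c):=\zeta+c\alpha_b$ for $c\in\{-1,0,1\}$.
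\begin{enumerate}
\item The coefficient of $\alpha_b$ in $\zeta(c)$ exceeds $H$.
\item The support of $\zeta(c)$ is contained in $\supp\eta$. It equals $\{b\}$ if $\supp\eta$ is not affine.
\item For $m\geqslant m_0$, the vectors $m\eta\pm\zeta(c)$ are positive roots with support $\supp\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\supp\eta$ is affine, take $\alpha_b$ to be a shortest simple root of the support, and $\zeta:=(H+2)\eta$. The claims follow from Proposition \ref{Pkac}(5).

Otherwise $(\eta,\eta)<0$, so $S:=\{j\in\supp\eta:\eta(h_j)=0\}$ is a proper subset of $\supp\eta$. It is of finite type by Proposition \ref{Pkac}(6). Choose $b\in S$ if $S$ is nonempty, and any $b\in\supp\eta$ if not. Take $\zeta:=(H+2)\alpha_b$. Only (3) needs proof.

Let $\xi=\pm\zeta(c)$. Choose $w$ in the Weyl group of $S$ such that $(w\xi)(h_j)\leqslant0$ for all $j\in S$. Roots of finite type have coefficients of absolute value at most $6$. So those of $w\xi$ have absolute value at most $6(H+3)$. Hence $m\eta+w\xi$ lies in $Q^+$ and has support $\supp\eta$. For $j\in\supp\eta\setminus S$,
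\[
(m\eta+w\xi)(h_j)\leqslant-m+6(H+3)(D+2)\leqslant0 .
\]
The inequality $(m\eta+w\xi)(h_j)\leqslant 0$ is clear for all other $j$. Thus $m\eta+w\xi\in K$. As $w$ fixes $\eta$, the vector $m\eta+\xi$ is a root. Its support is $\supp\eta$, since $m>H+3$.
\end{proof}

\begin{lem}\label{Ladd}
Let $\rho$ be a positive root whose support contains $\supp\eta^s$, and let $c_t\in\Z^{\geqslant0}$ for $t\neq s$. If $\rho+\sum_{t\neq s}c_t\eta^t$ has connected support, then it is a root.
\end{lem}

\begin{proof}
We may add the summands one at a time while keeping the support connected. So it suffices to treat a single summand $\eta^t$. By Proposition \ref{Pkac}(7), it is enough to show that
\[
(\rho,\eta^t)=\sum_j\rho_jd_j\,\eta^t(h_j)
\]
is negative. No term is positive, so suppose that all vanish. Then no node of $\supp\rho\setminus\supp\eta^t$ is adjacent to $\supp\eta^t$, and hence $\supp\rho\subset\supp\eta^t$. Since $\supp\rho$ is not of finite type, Proposition \ref{Pkac}(6) forces equality. Then $(\eta^t,\eta^t)=0$, so this common support is affine. As it contains $\supp\eta^s$, we get $\eta^s=\delta=\eta^t$, contrary to $t\neq s$.
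\end{proof}

\begin{proof}[Proof of Theorem \ref{Troots}]
Part (1) has been proved. For (2), let $p$ be odd, and write $\beta=\sum_tn_t\eta^t$ with $n_t\in\Z^{\geqslant0}$. We claim that $n_t\leqslant2m_0$ for all $t$.

If $n_t>0$, write $n_t=2m_t+\epsilon_t$ with $\epsilon_t\in\{1,2\}$. If $n_t=0$, put $m_t=\epsilon_t=0$. Then
\[
\beta=2\theta+\kappa,\qquad\theta:=\sum_tm_t\eta^t,\qquad\kappa:=\sum_t\epsilon_t\eta^t .
\]
The vector $\kappa$ has the same support as $\beta$, and its coefficients are at most $2H$.

Suppose the claim fails, so that $m_s\geqslant m_0$ for some $s$. Take $b$ and $\zeta(c)$ as in Lemma \ref{Lroom} for $\eta^s$. Write $\theta=\theta'+\theta''$, where $\theta'$ is the part of $\theta$ supported on the component of $\supp\theta$ containing $\supp\eta^s$. For $c\in\{-1,0,1\}$, put
\[
\gamma(c):=\theta'+\zeta(c),\qquad\gamma'(c):=\beta-\gamma(c).
\]
The first vector is the sum of $m_s\eta^s+\zeta(c)$ and a nonnegative integral combination of the $\eta^t$, $t\neq s$. The second is the sum of $(m_s+\epsilon_s)\eta^s-\zeta(c)$ and such a combination. Their supports are $\supp\theta'$ and $\supp\beta$, which are connected. By Lemmas \ref{Lroom}(3) and \ref{Ladd}, both vectors are positive roots.

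Their difference is
\[
\gamma'(c)-\gamma(c)=\kappa+2\theta''-2\zeta(c).
\]
Its coefficient at $b$ is negative, by Lemma \ref{Lroom}(1). Its coefficient is positive at every node of $\supp\beta\setminus\supp\zeta(c)$. Such a node exists by Lemma \ref{Lroom}(2), since $\supp\beta$ is neither affine nor a single node. So the difference is not in $\Delta\cup\{0\}$.

By Lemma \ref{Lsplit}, $p$ divides each of the three integers $g(c):=(\gamma(c),\gamma'(c))$. But
\[
g(1)-2g(0)+g(-1)=-2(\alpha_b,\alpha_b)=-4d_b,
\]
which is prime to $p$. This contradiction proves the claim.

It follows that the coefficients of $\beta$ are at most $2m_0H=12H(H+3)(D+2)\leqslant96DH^2$. This proves (2). For odd $p$, part (3) now follows from Lemma \ref{Lstring}, and for $p=2$ it is trivial.
\end{proof}

Together, Theorems \ref{Tmain} and \ref{Troots} prove Theorem \ref{Trestricted}.

\section{Arbitrary highest weights}\label{Sall}

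\subsection{The tensor product theorem}

The passage to general $\lambda$ uses Steinberg's tensor product theorem \cite{St}. For non-dominant integral weights in finite type, see Andersen \cite{An}. The usual argument works in our setting, and we include it for completeness.

We first recall the standard construction of the Frobenius twist of a weight module $V$. By cocommutativity, the cyclic shift $\sigma$ acts on $V^{\otimes p}$ by module automorphisms. Put
\[
V^{[1]}:=\ker(1-\sigma)\big/\operatorname{im}(1+\sigma+\cdots+\sigma^{p-1}).
\]
Free $\sigma$-orbits contribute nothing to this quotient. So $v\mapsto v^{\otimes p}$ is an $\F_p$-linear isomorphism $V\to V^{[1]}$, which multiplies weights by $p$. For the same reason, under this identification $e_i^{(n)}$ acts on $V^{[1]}$ as $e_i^{(n/p)}$ if $p\mid n$, and as zero otherwise. The same holds for $f_i^{(n)}$.

\begin{pro}\label{Psteinberg}
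If $\kappa$ is restricted and $\lambda'$ is any $p$-adic weight, then
\[
L_p(\kappa+p\lambda')\simeq L_p(\kappa)\otimes L_p(\lambda')^{[1]}.
\]
\end{pro}

\begin{proof}
Call the right-hand side $V$, and let $v$ be its top vector. The $e_i$ act only on the first factor. So by Lemma \ref{Lcurtis}, a vector killed by all the $e_i$ lies in $v_\kappa\otimes L_p(\lambda')^{[1]}$. On this subspace $e_i^{(pn)}$ acts as $e_i^{(n)}$ acts on $L_p(\lambda')$. Hence a vector killed by all $e_i^{(n)}$, $n\geqslant1$, is a multiple of $v$. It follows that every nonzero submodule of $V$ contains $v$.

The product of the forms on the two factors is a nondegenerate contravariant form on $V$. The orthogonal complement of $U_pv$ is a submodule which does not contain $v$, so it is zero. Therefore $V=U_pv$, and $V$ is simple.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Treduce} and \ref{Tall}]
Suppose every root survives, as is the case under $(*)$. Write $\Pi_p(\lambda):=\lambda-\wt L_p(\lambda)\subset Q^+$. By Theorem \ref{Tmain}, $\Pi_p(\kappa)=\Pi(\kappa)$ for restricted $\kappa$. Applying Proposition \ref{Psteinberg} $n$ times gives
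\[
\Pi_p(\lambda)=\sum_{r<n}p^r\,\Pi(\lambda^{(r)})+p^n\,\Pi_p\Big(\sum_{r\geqslant n}p^{r-n}\lambda^{(r)}\Big).
\]
Here the sums of sets are Minkowski sums, and $p^r$ acts by dilation. The last summand contains $0$, and its other elements have height at least $p^n$. Letting $n$ grow gives the formula.
\end{proof}

\subsection{Return to characteristic zero}

We keep the notation of \eqref{EDK}.

\begin{lem}\label{Lslice}
Let $\lambda$ be a complex weight, and let $\lambda-\beta$ belong to the right-hand side of \eqref{EDK}. Let $\kappa$ be an integral weight with $\kappa(h_j)=\lambda(h_j)$ for $j\in J$, and $\kappa(h_i)\geqslant\beta_i$ for $i\notin J$. Then $\kappa-\beta\in\wt L_\C(\kappa)$.
\end{lem}

\begin{proof}
We use a computation from \cite{DK}. Let $\xi:=\sum_{i\notin J}\beta_i\alpha_i$ and $u:=\prod_{i\notin J}f_i^{\beta_i}v_\kappa$. With all products taken in the same order,
\[
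\prod_{i\notin J}e_i^{\beta_i}\,u=\prod_{i\notin J}\big(e_i^{\beta_i}f_i^{\beta_i}\big)v_\kappa\neq0 .
\]
So $u$ is a highest weight vector for $\fl_J$, and $\wt L_\C(\kappa)\supset\wt L_J(\kappa-\xi)$. The latter set is the translate of $\wt L_J(\lambda-\xi)$ by $\kappa-\lambda$, so it contains $\kappa-\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Czero}]
The digit $\lambda^{(0)}$ takes the value $\lambda(h_j)$ on $h_j$ for $j\in J$. It takes the value $p+\lambda(h_i)\geqslant\beta_i$ on $h_i$ for $i\notin J$. By Lemma \ref{Lslice}, $\beta\in\Pi(\lambda^{(0)})$. Now apply Theorem \ref{Tall}.
\end{proof}

\begin{re}\label{Rcomplex}
Let $\lambda$ be any complex weight, and let $\lambda-\beta$ belong to the right-hand side of \eqref{EDK}. Consider the subring of $\C$ generated by all the $\lambda(h_i)$, and by the inverses of $\lambda(h_i)-m$ for $i\notin J$ and $0\leqslant m<\beta_i$. Being finitely generated, it maps onto $\F_p$ for infinitely many primes $p$.

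Take such a $p$ which satisfies $(*)$ and exceeds $\lambda(h_j)$ for all $j\in J$. Let $\kappa$ be a restricted weight such that each $\kappa(h_i)$ reduces to the image of $\lambda(h_i)$. By Lemma \ref{Lslice} and Theorem \ref{Trestricted}, $\kappa-\beta\in\wt L_p(\kappa)$. By Lemma \ref{Lcurtis}, there are words $y,y'$ in the $f_i$, of weight $-\beta$, with $B(y,y')(\kappa)\not\equiv0\bmod p$. Since $B(y,y')$ is an integer polynomial in the $h_i$, it is nonzero at $\lambda$. Thus Theorem \ref{Trestricted} implies the inclusion $\supset$ in \eqref{EDK}.
\end{re}

\section{Simple modules over quantum groups at roots of unity}\label{Squantum}

Let $\lambda$ be dominant integral. The integrable simple module of highest weight $\lambda$ over the generic quantum group has the same character as $L_\C(\lambda)$. Its divided power lattice carries a $\Z[v,v^{-1}]$-valued contravariant form, which specializes at $v=1$ to the classical one \cite[Chapters 19 and 33]{Lu}. For $q\in\C^\times$, let $L_q(\lambda)$ be the quotient of the specialization at $v=q$ by the radical of this form. It is the simple module of highest weight $\lambda$ over Lusztig's quantum group at $q$.

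\begin{theo}
Assume $(*)$, and let $q\in\C$ be a root of unity of order $p^r$, with $r\geqslant1$. If $0\leqslant\lambda(h_i)<p$ for all $i$, then $\wt L_q(\lambda)=\wt L_\C(\lambda)$.
\end{theo}

\begin{proof}
The inclusion $\subset$ is clear. Let $\mu\in\wt L_\C(\lambda)$. By Theorem \ref{Trestricted} and \eqref{Eform}, the form takes some value $g\in\Z[v,v^{-1}]$ on the $\mu$-weight space of the lattice with $p\nmid g(1)$. The cyclotomic polynomial $\Phi_{p^r}$ has $\Phi_{p^r}(1)=p$, so it does not divide $g$. Hence $g(q)\neq0$, and $\mu\in\wt L_q(\lambda)$.
\end{proof}

\end{document}
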